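# A short proof of the global Langlands parametrization over function fields

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a smooth projective geometrically irreducible curve over $\mathbb F_q$, with function field $F$ and adèles $\mathbb A$. Let $\ell\nmid q$ be a prime and $G$ a connected reductive group over $F$. V. Lafforgue [L1] decomposed the cusp forms of $G$ according to global Langlands parameters. We give a shorter proof of his theorem. No result of [L1], or of the later papers on the cohomology of shtukas, is assumed. Besides standard étale cohomology, we quote:

- the geometric Satake equivalence and the algebraicity of the stacks of shtukas;
- Drinfeld's lemma for finite étale covers;
- the computation of the Lefschetz–Verdier local terms of Frobenius;
- classical theorems of Harder, Jacquet, Hilbert–Mumford and Richardson.

Each is stated where it is used. The group $G$ is split until §8.

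Let $E/\mathbb Q_\ell$ be a finite extension containing $q^{1/2}$, with integers $\mathcal O$ and uniformizer $\varpi$. Let $\widehat G$ be the dual group over $\mathcal O$. For a finite subscheme $N\subset X$, let $K_N\subset G(\mathbb A)$ be the principal congruence subgroup. Fix a discrete cocompact subgroup $\Xi\subset Z_G(F)\backslash Z_G(\mathbb A)$, where $Z_G$ is the centre, and put
$$Y=G(F)\backslash G(\mathbb A),\qquad \mathcal C_N=C_c^{\rm cusp}(Y/K_N\Xi,E).$$
The space $\mathcal C_N$ is finite-dimensional. For a representation $P$ of $\widehat G$, let $h_{P,v}$ be the spherical function at $v$ with Satake transform $\chi_P$, and $T(h_{P,v})$ its Hecke operator.

### 0.1. Statement of the main theorem

Let $I$ be a finite set, $f$ a regular function on $\widehat G_E\backslash\widehat G_E^I/\widehat G_E$, and $(\gamma_i)\in{\rm Gal}(\overline F/F)^I$. In §6 we construct the excursion operator $S_{I,f,(\gamma_i)}$ on $\mathcal C_N$. It is continuous in $(\gamma_i)$ and commutes with $C_c(K_N\backslash G(\mathbb A)/K_N,E)$. These operators generate a commutative algebra $\mathcal B$.

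**Theorem 0.1** (V. Lafforgue). *There is a canonical decomposition of $C_c(K_N\backslash G(\mathbb A)/K_N,\overline{\mathbb Q}_\ell)$-modules*
$$\mathcal C_N\otimes_E\overline{\mathbb Q}_\ell=\bigoplus_\sigma\mathfrak H_\sigma .$$
*Here $\sigma$ runs over the conjugacy classes of continuous semisimple homomorphisms ${\rm Gal}(\overline F/F)\to\widehat G(\overline{\mathbb Q}_\ell)$ that are defined over a finite extension of $\mathbb Q_\ell$ and unramified outside $N$. The summand $\mathfrak H_\sigma$ is the generalized eigenspace of the character $\nu$ of $\mathcal B$ given by*
$$\nu(S_{I,f,(\gamma_i)})=f\big((\sigma(\gamma_i))_{i\in I}\big).\tag{0.1}$$
*For $v\notin N$, the operator $T(h_{P,v})$ acts on $\mathfrak H_\sigma$ by the scalar $\chi_P(\sigma({\rm Frob}_v))$. The decompositions are compatible as $N$ varies.*

### 0.2. Idea of the proof

We take the cohomology of the untruncated stacks of shtukas with coefficients in $\mathcal O/\varpi^n$. This gives ordinary étale sheaves on powers of the curve, and an inclusion between subsheaves can be tested at closed points.

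At a closed point, the Eichler–Shimura relation expresses the identity through powers of a partial Frobenius. By quasi-compactness, the partial Frobenius translates of any section are then finitely generated over the whole base. Drinfeld's lemma gives the Galois action.

Hecke operators play no part in this. They therefore have to be compared with excursion operators only on functions, and that comparison takes place on a single affine Grassmannian.

### 0.3. Relation to earlier work

The strategy is that of [L1]. So are creation and annihilation, the statements of Propositions 3.1 and 4.1, the use of the latter to obtain finiteness, and the idea that Hecke-finiteness forces cuspidality.

The closest later work is Xue's. She extended the excursion operators to all compactly supported functions [X1], [X2], using finitely generated coefficient algebras and their quotients. She also proved the constancy statement of Proposition 5.2 [X3, §1]; see also [EX]. Salmon [Sa, §3] observed that her argument needs only fusion and partial Frobenius.

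Proposition 6.2 is a construction of Drinfeld, explained in [L2, Remark 8.5] and [LZ, §6]. Xiao and Zhu [XZ] deduce Eichler–Shimura relations from Cayley–Hamilton in another way. Local terms enter the comparison with Hecke operators already in [L1], following Braverman and Varshavsky; categorical versions are in [XZ] and [GKRV]. Lemma 3.2 takes the point of view of [LuZ]. The trace-form argument of §7 is familiar from the theory of pseudo-characters.

The simplifications offered here are the following.

1. In [L1, §8] and [X3, §1], finite generation of the generic fibre is followed by separate proofs that specialization maps are surjective and injective. The single inclusion (5.1) replaces all three arguments.
2. The comparison with Hecke operators uses no local models, restricted shtukas or traces of categories.
3. Harder–Narasimhan truncations, quotients of stacks by $\Xi$, Hecke-finite cohomology and constant terms of shtukas do not appear.
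4. The single formula (7.1) gives the rationality, continuity, unramifiedness and uniqueness of $\sigma$.

### 0.4. Plan

Sections 1 and 2 construct the cohomology sheaves and the operations on them. Section 3 treats Hecke operators. Sections 4 and 5, which are independent of §3, produce the Weil group action. Sections 6 and 7 prove Theorem 0.1, and §8 extends it to all reductive groups.

### 0.5. Notation and conventions

Let $p$ be the characteristic and $k\subset\overline F$ the algebraic closure of $\mathbb F_q$. Put $\bar\eta={\rm Spec}\,\overline F$ and $U=(X\smallsetminus N)_k$. The powers $U^I$ and $\bar\eta^I$ are taken over $k$, so they are integral schemes. We write $\varphi$ for the $k$-linear Frobenius, and $\varphi_i$ for its action on the $i$-th factor of $U^I$. Perfection does not change étale sheaves, so we treat these maps as invertible.

The Weil group $W$ consists of the $\gamma\in{\rm Gal}(\overline F/F)$ acting on $k$ by $a\mapsto a^{q^{-\deg\gamma}}$ with $\deg\gamma\in\mathbb Z$. Its subgroup of degree $0$ is $W_0$. Frobenius elements are geometric.

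In §§1–5, $\Lambda=\mathcal O/\varpi^n$, the level $N$ is nonempty, and representations of $\widehat G$ are finite free over $\mathcal O$. All constructions are compatible with reduction in $n$. For a family of representations $V=(V_i)_{i\in I}$ and a map $\zeta:I\to J$, put $V^\zeta_j=\bigotimes_{\zeta(i)=j}V_i$, and let $\Delta_\zeta:X^J\to X^I$ be the diagonal map.

## 1. Geometric Satake and stacks of $G$-shtukas

A *modification* $\mathcal E\dashrightarrow\mathcal E'$ with legs $(x_i)\in X(S)^I$ is an isomorphism between two $G$-torsors on $X\times S$, defined away from the graphs of the $x_i$.

**Theorem 1.1** (geometric Satake; [MV], [Ga, §2]). *To a family $V=(V_i)_{i\in I}$ is attached a constructible complex $\mathcal S_V$ of $\Lambda$-modules, of finite Tor-dimension, on the $\mathbb F_q$-stack of modifications. It depends only on the restriction of the modification to the formal neighbourhood of the legs. When either torsor is fixed, its support is projective over $X^I$. Moreover:*

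*(a) $V\mapsto\mathcal S_V$ is a functor, $\mathcal O$-linear in each $V_i$. The trivial family gives the constant sheaf $\mathbf 1$ on the locus of isomorphisms.*

*(b) For $I=J\sqcup J'$ there are associative, unital, functorial isomorphisms*
$$\mathcal S_V\simeq\mathcal S_{V|J}*\mathcal S_{V|J'}:=R\pi_*\big(\mathcal S_{V|J}(\mathcal E_0\dashrightarrow\mathcal E_1)\otimes\mathcal S_{V|J'}(\mathcal E_1\dashrightarrow\mathcal E_2)\big),$$
*where $\pi$ forgets $\mathcal E_1$.*

*(c) There are functorial fusion isomorphisms $\Delta_\zeta^*\mathcal S_V\simeq\mathcal S_{V^\zeta}$, compatible with (b) and with composition in $\zeta$. If $\zeta$ is not surjective, the left side is extended by zero.*

*(d) The trace of ${\rm Frob}_v$ on $\mathcal S_P$, at a modification in position $g\in G(F_v)$, is $h_{P,v}(g)$.*

We build in the usual sign correction by giving $\mathcal S_V$ a $\mathbb Z/2$-grading, namely the parity of the component of the affine Grassmannian. The Koszul rule applies to this grading as well as to the cohomological one. All traces, including that in (d), are supertraces.

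Write ${}^\tau\mathcal E=({\rm id}\times{\rm Frob}_S)^*\mathcal E$. For an ordered partition $(I_1,\dots,I_m)$ of $I$, let ${\rm Cht}_N^{(I_1,\dots,I_m)}$ classify chains
$$\mathcal E_0\dashrightarrow\mathcal E_1\dashrightarrow\cdots\dashrightarrow\mathcal E_m={}^\tau\mathcal E_0$$
of torsors with compatible level $N$ structures, where the $j$-th arrow has legs $(x_i)_{i\in I_j}$ outside $N$. Its bounded parts are Deligne–Mumford stacks locally of finite type, and forgetting level structure is finite étale [V1, Proposition 2.16].

For $I=\emptyset$ we get the discrete groupoid ${\rm Bun}_{G,N}(\mathbb F_q)$. It equals $[Y/K_N]$, since $\ker^1(F,G)$ is trivial for split $G$ [Th]. Its stabilizers are finite $p$-groups because $N\neq\emptyset$.

Put on ${\rm Cht}_N^{(I_1,\dots,I_m)}$ the tensor product of the Satake sheaves of the arrows. Let $\mathcal H_V=\mathcal H_{N,V}$ be its direct image with compact support on $U^I$, in degree $0$. This is the colimit of the direct images from open substacks of finite type, taken in the category of étale sheaves. By (b) and proper base change, it does not depend on the partition.

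**Proposition 1.2.** *The functors $V\mapsto\mathcal H_V$ have the following structures.*

*(i) There are commuting functorial isomorphisms $F_i:\varphi_i^*\mathcal H_V\to\mathcal H_V$.*

*(ii) There are functorial isomorphisms $\Delta_\zeta^*\mathcal H_V\simeq\mathcal H_{V^\zeta}$, compatible with composition, under which $\prod_{\zeta(i)=j}F_i$ corresponds to $F_j$.*

*(iii) Over $\bar\eta^I$, the group $G(\mathbb A)$ acts on $\varinjlim_N\mathcal H_{N,V}$, functorially and compatibly with (i) and (ii). We have $\mathcal H_{N,\emptyset}=C_c(Y/K_N,\Lambda)$, and the action in this case is right translation.*

*Proof.* For $I=J\sqcup J'$, consider the partial Frobenius morphism
$${\rm Fr}:{\rm Cht}_N^{(J,J')}\to{\rm Cht}_N^{(J',J)},\qquad(\mathcal E_0\dashrightarrow\mathcal E_1\dashrightarrow{}^\tau\mathcal E_0)\mapsto(\mathcal E_1\dashrightarrow{}^\tau\mathcal E_0\dashrightarrow{}^\tau\mathcal E_1).$$
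It lies over $\varphi_J=\prod_{i\in J}\varphi_i$. Its composite with the analogous map for $J'$, in either order, is Frobenius. So it is a universal homeomorphism. It identifies the sheaves on its source and target, through the canonical isomorphism ${\rm Frob}^*\mathcal S_{V|J}\simeq\mathcal S_{V|J}$. Pullback therefore gives an isomorphism $F_J:\varphi_J^*\mathcal H_V\to\mathcal H_V$.

On three-step chains, moving the first two arrows to the end one at a time is the same as moving them together. Hence $F_{J_1\sqcup J_2}=F_{J_1}F_{J_2}$, which proves (i). Part (ii) follows from (c) and base change, applied to a partition of the target of $\zeta$ and its inverse image.

For (iii), let $g\in G(\mathbb A)$ be integral outside a finite set of places containing $N$. With infinite level at these places, the $\mathcal E_j$ are compatibly trivialized on the formal discs there. Regluing all of them by $g$ gives another shtuka, because ${}^\tau g=g$. This descends to a finite étale map ${\rm Cht}_{N'}\to{\rm Cht}_N$ over $(X\smallsetminus N')^I$ for large $N'$. It changes nothing near the legs, and it commutes with $\pi$, ${\rm Fr}$ and $\Delta_\zeta$. Pullback along these maps defines the action. ∎

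## 2. Creation and annihilation

Let $P$ be a representation and $v\in U(k)$. By fusion, the maps $\mathbf 1\to P\otimes P^*\to\mathbf 1$ give *creation* and *annihilation* morphisms
$$\mathcal H_V\xrightarrow{\ {\rm cr}_P\ }\mathcal H_{(V,P,P^*)}|_{U^I\times(v,v)}\xrightarrow{\ {\rm an}_P\ }\mathcal H_V .$$
We name a leg by the representation it carries. For $m\in\mathbb Z$ with $\varphi^m(v)=v$, put
$$S_{P,v,m}={\rm an}_P\circ F_P^m\circ{\rm cr}_P\in{\rm End}(\mathcal H_V).$$

By Proposition 1.2, operations on disjoint sets of legs commute. In particular the $S_{P,v,m}$ commute with each other and with the $F_i$ for $i\in I$.

We shall also use the *zigzag identity*. Suppose a leg $P$ sits at $v$. If we create a new pair there and annihilate the old $P$ against the new $P^*$, we get the identity. After fusion, this is the fact that $P\to P\otimes P^*\otimes P\to P$ is the identity.

## 3. Partial Frobenius morphisms and Hecke operators

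**Proposition 3.1.** *Let $v\in U(k)$ lie over a place of degree $d$, also denoted $v$. On $\mathcal H_\emptyset=C_c(Y/K_N,\Lambda)$ we have $S_{P,v,d}=T(h_{P,v})$.*

We quote the following theorem [V2, Theorem 2.1.3], which applies because Frobenius is contracting at its fixed points. Let $Z$ be a projective $k$-scheme defined over $\mathbb F_q$, let $\mathcal K\in D^b_{ctf}(Z,\Lambda)$, and let $u:\varphi^*\mathcal K\to\mathcal K$. Then the Lefschetz–Verdier local term of $u$ at $z\in Z(\mathbb F_q)$ is ${\rm Tr}(u_z)$.

**Lemma 3.2.** *In this situation, suppose given a complex $\mathcal K'$ and maps $\delta:\Delta_*\Lambda\to\mathcal K'\boxtimes\mathcal K$ and $e:R\Gamma(Z,\mathcal K\otimes\mathcal K')\to\Lambda$ such that*
$$\mathcal K=Rp_{2*}(p_1^*\mathcal K\otimes\Delta_*\Lambda)\xrightarrow{\ \delta\ }R\Gamma(Z,\mathcal K\otimes\mathcal K')\otimes\mathcal K\xrightarrow{\ e\ }\mathcal K\tag{3.1}$$
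*is the identity. Then the composite*
$$\Lambda^{Z(\mathbb F_q)}\xrightarrow{(1,\varphi)^*\delta}H^0(Z,\mathcal K'\otimes\varphi^*\mathcal K)\xrightarrow{\ u\ }H^0(Z,\mathcal K'\otimes\mathcal K)\simeq H^0(Z,\mathcal K\otimes\mathcal K')\xrightarrow{\ e\ }\Lambda\tag{3.2}$$
*sends $h$ to $\sum_z{\rm Tr}(u_z)h(z)$.*

*Proof.* The pairing $e$ is a map from $\mathcal K'$ to the Verdier dual $\mathbb D\mathcal K$. Pushing $\delta$ forward along it changes neither (3.1) nor (3.2). So we may assume that $\mathcal K'=\mathbb D\mathcal K$ and that $e$ is the canonical pairing.

The Künneth isomorphism $\mathbb D\mathcal K\boxtimes\mathcal L\simeq R\mathcal Hom(p_1^*\mathcal K,p_2^!\mathcal L)$ gives
$${\rm Hom}(\mathcal M,\mathbb D\mathcal K\boxtimes\mathcal L)={\rm Hom}(Rp_{2*}(p_1^*\mathcal K\otimes\mathcal M),\mathcal L).$$
By (3.1), $\delta$ corresponds to ${\rm id}_{\mathcal K}$. Hence $(1\boxtimes u)\circ(1\times\varphi)^*\delta$ corresponds to $u$. The local terms of $u$ are defined by restricting this class to the diagonal, evaluating and integrating [V2, 1.2.2], and that is (3.2). For graded complexes, the interchange in (3.2) supplies the sign of the supertrace. ∎

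*Proof of Proposition 3.1.* Put $v_j=\varphi^j(v)$ for $j\in\mathbb Z/d$. Between any two consecutive factors of $F_P^d$, the moving leg sits at some $v_j$; insert the zigzag identity there. Then move all creations to the beginning and all annihilations to the end. This rewrites $S_{P,v,d}$ as follows: create a pair at every $v_j$, apply $F_J$ once, and annihilate at every $v_j$. Here $J$ is the set of the $d$ legs carrying $P$. Let $J'$ be the set of those carrying $P^*$.

On modifications with legs $(v_j)_j$, let $\mathcal A=\mathcal S_{(P,\dots,P)}$ and $\mathcal A'=\mathcal S_{(P^*,\dots,P^*)}$. By Theorem 1.1, creation and annihilation are induced by maps
$$\delta:\mathbf 1\to\mathcal A'*\mathcal A,\qquad e:\mathcal A*\mathcal A'\to\mathbf 1,\qquad\text{with }(e*1)(1*\delta)={\rm id}_{\mathcal A}.\tag{3.3}$$
We compute creation on ${\rm Cht}_N^{(J',J)}$ and annihilation on ${\rm Cht}_N^{(J,J')}$. Then $F_J$ is pullback by ${\rm Fr}$.

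Fix $b\in{\rm Bun}_{G,N}(\mathbb F_q)$. The modifications $b\dashrightarrow z$ at the place $v$ form an affine Grassmannian over $\mathbb F_q$, with rational points $G(F_v)/G(\mathcal O_v)$. On it put
$$\mathcal K=\mathcal A(b\dashrightarrow z),\qquad\mathcal K'=\mathcal A'(z\dashrightarrow b),$$
where the second modification is the inverse of the first. Let $Z$ be a projective closed subscheme, defined over $\mathbb F_q$, that contains both supports.

By adjunction, $\delta$ is a map of sheaves on two-step chains, whose source is the constant sheaf on the locus where the composite is an isomorphism. The chains $z\dashrightarrow b\dashrightarrow z'$ meet this locus where $z=z'$. So $\delta$ restricts to $\delta_b:\Delta_*\Lambda\to\mathcal K'\boxtimes\mathcal K$. The stalk of $e$ at the identity of $b$ is a map $e_b:R\Gamma(Z,\mathcal K\otimes\mathcal K')\to\Lambda$.

On chains $b\dashrightarrow z\dashrightarrow\mathcal E_2\dashrightarrow z'$, the map $e*1$ factors through restriction to $\mathcal E_2=b$. Thus the identity in (3.3), restricted to modifications starting at $b$, says that $(\delta_b,e_b)$ satisfies (3.1).

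Now let $h\in C_c(Y/K_N,\Lambda)$. To find the value at $b$ of an annihilated class, one restricts the class to the shtukas $b\dashrightarrow z\dashrightarrow b={}^\tau b$ and applies $e_b$. The map ${\rm Fr}$ sends such a shtuka to $z\dashrightarrow b\dashrightarrow\varphi(z)$. Hence the class created from $h$ pulls back to the image of $h|_{Z(\mathbb F_q)}$ under $(1,\varphi)^*\delta_b$. Therefore $(S_{P,v,d}h)(b)$ is computed by (3.2), with $u$ the Frobenius structure of $\mathcal K$.

The map $u$ permutes the $d$ tensor factors of $\mathcal K$ cyclically. So its trace at $g\in G(F_v)/G(\mathcal O_v)$ is the trace of ${\rm Frob}_v$ on one factor, which is $h_{P,v}(g)$. Lemma 3.2 gives $(S_{P,v,d}h)(b)=\sum_g h_{P,v}(g)h(bg)$. ∎

## 4. Eichler–Shimura relations

Factorials need not be invertible in $\Lambda$, so we use the Faddeev–LeVerrier recursion in place of antisymmetrizers.

**Proposition 4.1.** *Let $i\in I$, let $r$ be the rank of $V_i$, and suppose $\varphi^m(v)=v$. On the restriction of $\mathcal H_V$ to $\{x_i=v\}$,*
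$$\sum_{j=0}^r(-1)^jS_{\wedge^{r-j}V_i,v,m}\,F_i^{mj}=0.$$

*Proof.* Put $Q=V_i$. For a leg $P$ at $v$, write $\Phi_P=F_P^m$. A map $u\in{\rm End}_{\widehat G}(P\otimes Q)$ acts, by fusion, whenever the legs $P$ and $Q$ are both at $v$. Set
$$t(P,u)={\rm an}_P\circ\Phi_P\circ u\circ{\rm cr}_P .$$
This is linear in $u$, and $t(P,1)=S_{P,v,m}$. We need two rules.

First, for $a:P\to P'$ and $u:P'\otimes Q\to P\otimes Q$,
$$t(P,u\circ(a\otimes1))=t(P',(a\otimes1)\circ u).\tag{4.1}$$
Indeed, $a$ passes through the creation to the dual leg as its transpose, returns through the annihilation, and commutes with $\Phi$.

Second, let $Q'$ be another copy of $Q$ and let $s$ exchange $Q'$ and $Q$. With subscripts showing where $u\in{\rm End}_{\widehat G}(P\otimes Q)$ acts,
$$t(P\otimes Q',u_{PQ'}\circ s)=\Phi_Q\,t(P,u).\tag{4.2}$$
Indeed, $\Phi_P\Phi_{Q'}u_{PQ'}s=s\,\Phi_P\Phi_Qu_{PQ}$. The operator $\Phi_P\Phi_Qu_{PQ}$ commutes with ${\rm cr}_{Q'}$, and ${\rm an}_{Q'}\circ s\circ{\rm cr}_{Q'}=1$ by the zigzag identity.

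Let $\mu_j:\wedge^{j-1}Q\otimes Q\to\wedge^jQ$ be the product, and put
$$c_j(y_1\wedge\dots\wedge y_j)=\sum_a(-1)^{j-a}(y_1\wedge\cdots\widehat{y_a}\cdots\wedge y_j)\otimes y_a .$$
The endomorphisms $e_j=c_{j+1}\mu_{j+1}$ of $\wedge^jQ\otimes Q$ satisfy $e_0=1$ and $e_r=0$. Separating the last term of $c_{j+1}$ gives
$$e_j=1-(\mu_j\otimes1)\,s\,(c_j\otimes1).$$
Put $t_j=t(\wedge^jQ,e_j)$. By (4.1) with $a=c_j$, followed by (4.2),
$$t_j=S_{\wedge^jQ,v,m}-\Phi_Q\,t_{j-1}.$$
Since $t_0=1$ and $t_r=0$, the relation follows. ∎

## 5. Subsheaves stable under partial Frobenius morphisms

**Theorem 5.1** (Drinfeld's lemma; [Dr, Theorem 2.1], [Ke, Theorem 4.2.12]). *Let $\Omega\subset X_k$ be a dense open subset defined over $\mathbb F_q$. Let $\mathcal L$ be a finite locally constant sheaf on $\Omega^I$ with commuting isomorphisms $\varphi_i^*\mathcal L\simeq\mathcal L$. Then $\mathcal L$ becomes constant on a product of finite étale covers of $\Omega$.*

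The product of the given isomorphisms descends $\mathcal L$ to $\mathbb F_q$, which gives the formulation in the references.

**Proposition 5.2.** *The pullback of $\mathcal H_V$ to $\bar\eta^I$ is constant.*

*Proof.* Let $A\subset{\rm End}(\mathcal H_V)$ be the commutative $\Lambda$-algebra generated by all the $S_{P,v,m}$. Let $\mathcal G_0\subset\mathcal H_V$ be a $\Lambda$-subsheaf generated by finitely many sections over affine étale $U^I$-schemes. For $j\in\mathbb Z$, write $F_i^j\mathcal G_0$ for the image of $(\varphi_i^j)^*\mathcal G_0$ under $F_i^j$. We claim that, for all $i\in I$ and $\varepsilon=\pm1$,
$$\mathcal G_0\subset\sum_{j\ge1}A\,F_i^{-\varepsilon j}\mathcal G_0 .\tag{5.1}$$

The support of a section of an étale sheaf is closed, and a nonempty closed subset of a $k$-scheme of finite type contains a closed point. So it suffices to check (5.1) on stalks at points $y\in U^I(k)$. Choose $d>0$ with $\varphi^d(y_i)=y_i$. Apply Proposition 4.1 with $v=y_i$ and $m=\varepsilon d$, and multiply by $F_i^{-mr}$. This writes the identity of the stalk as an $A$-linear combination of $F_i^{-m},\dots,F_i^{-mr}$, and (5.1) follows.

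By quasi-compactness, the inclusions (5.1) still hold when $j$ is bounded by some $j_0$ and $A$ is replaced by a finitely generated subalgebra $A_0$. Consider
$$\mathcal G=\sum_{(a_i)\in\mathbb Z^I}A_0\prod_iF_i^{a_i}\,\mathcal G_0 .$$
By (5.1), a term with $|a_i|\ge j_0$ lies in a sum of terms with smaller $|a_i|$ and the same other indices. So finitely many terms suffice. Thus $\mathcal G$ is a constructible sheaf of modules over the noetherian ring $A_0$, and $F_i\mathcal G=\mathcal G$ for all $i$.

Let $B\subsetneq U^I$ be the closed set where $\mathcal G$ is not locally constant. It is stable under every $\varphi_i$. If no coordinate of a geometric point of $U^I$ lies in $U(k)$, its orbit under the $\varphi_i$ is a product of infinite sets, hence Zariski dense. So each irreducible component of $B$ has a constant coordinate. It follows that $\mathcal G$ is locally constant on some $\Omega^I$ as in Theorem 5.1.

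There $\mathcal G$ is a representation of $\pi_1(\Omega^I)$ on a finitely generated $A_0$-module $L$. For a maximal ideal $\mathfrak m\subset A_0$, the sheaf $\mathcal G/\mathfrak m^j\mathcal G$ is finite and inherits the $F_i$. By Theorem 5.1, $\pi_1(\bar\eta^I)$ acts trivially on $L/\mathfrak m^jL$. Krull's theorem gives $\bigcap_{\mathfrak m,j}\mathfrak m^jL=0$, so it acts trivially on $L$. Hence $\mathcal G$ is constant on $\bar\eta^I$. Finally, $\mathcal H_V$ is the filtered union of such subsheaves $\mathcal G$. ∎

Put $H_{N,V}=\Gamma(\bar\eta^I,\mathcal H_{N,V})$. For $\gamma\in W$, the formula $\tilde\gamma(a)=\gamma(a)^{q^{\deg\gamma}}$ defines a $k$-automorphism of $\overline F$, and ${\rm Spec}\,\tilde\gamma$ lies over $\varphi^{\deg\gamma}$. Let $(\gamma_i)\in W^I$ act on $H_{N,V}$ by pullback along $\prod_i{\rm Spec}\,\tilde\gamma_i$, followed by $\prod_iF_i^{\deg\gamma_i}$. Every section is defined over finite extensions of $Fk$, so its stabilizer in $W_0^I$ is open.

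By Propositions 1.2 and 5.2, restriction along $\Delta_\zeta$ gives isomorphisms
$$H_{N,V}\xrightarrow{\ \sim\ }H_{N,V^\zeta}.\tag{5.2}$$
They are functorial, compatible with composition, and equivariant for the diagonal map $W^J\to W^I$.

**Lemma 5.3.** *Choose a place of $\overline F$ above $v\in U(k)$, with stabilizer $W_v\subset W$. There is a map $(\mathcal H_V)_{(v,\dots,v)}\to H_{N,V}$, functorial and compatible with fusion, which intertwines $\prod_iF_i^{\deg\gamma_i}$ with $(\gamma_i)$ for all $(\gamma_i)\in W_v^I$.*

*Proof.* Let $\mathfrak o\subset\overline F$ be the valuation ring. The scheme $({\rm Spec}\,\mathfrak o)^I$ is a limit of smooth $k$-varieties, so it is normal. Its strict henselization $\Sigma$ at $(v,\dots,v)$ is therefore integral. The inverse image $\Sigma^\circ$ of $\bar\eta^I$ in $\Sigma$ is a nonempty localization of $\Sigma$, hence connected. Proposition 5.2 gives $\Gamma(\Sigma^\circ,\mathcal H_V)=H_{N,V}$.

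The required map is restriction from $\Sigma$ to $\Sigma^\circ$. It is equivariant because the $\tilde\gamma_i$ act on $\Sigma$ and act trivially on its closed point. The construction commutes with the maps $\Delta_\zeta$. ∎

## 6. Excursion operators and their properties

Now let $n$ vary, and put
$$\widehat H_V=E\otimes_{\mathcal O}\varprojlim_n\Big(\varinjlim_NH_{N,V}\Big)_\Xi ,$$
where the subscript denotes coinvariants under the inverse image of $\Xi$ in $Z_G(\mathbb A)$. This space carries an action of $G(\mathbb A)\times W^I$, and the isomorphisms (5.2) pass to it. By choosing lattices, we regard $\widehat H$ as a functor of families of representations over $E$. We extend it to their direct limits.

The group $\Xi$ acts freely and properly on $Y$, so summation over $\Xi$ identifies $C_c^\infty(Y,\Lambda)_\Xi$ with $C_c^\infty(Y/\Xi,\Lambda)$. Thus $\widehat H_\emptyset$ is the space of continuous functions $Y/\Xi\to E$ that tend to $0$ at infinity. It contains $\mathcal C_N$ for every $N$, empty or not.

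Every representation of $\widehat G_E^I$ is a summand of an external tensor product. So every regular function on $\widehat G_E\backslash\widehat G_E^I/\widehat G_E$ has the form $f((g_i))=\langle\xi,(g_i)x\rangle$, for a family $V$ and $\widehat G$-maps $x:\mathbf 1\to\bigotimes_iV_i$ and $\xi:\bigotimes_iV_i\to\mathbf 1$.

**Definition 6.1.** For $(\gamma_i)\in W^I$, the excursion operator $S_{I,f,(\gamma_i)}$ is the composite, formed using (5.2),
$$\widehat H_\emptyset\xrightarrow{\ x\ }\widehat H_V\xrightarrow{(\gamma_i)}\widehat H_V\xrightarrow{\ \xi\ }\widehat H_\emptyset .$$

This is the recipe of [L1]. The operator commutes with $G(\mathbb A)$. The next proposition shows that it depends on $(V,x,\xi)$ only through $f$.

**Proposition 6.2.** *There are a commutative $E$-algebra $R$ with an algebraic action of $\widehat G$, a homomorphism $\rho:W\to\widehat G(R)$, and an action of $R^{\widehat G}$ on $\widehat H_\emptyset$, such that the elements $f((\rho(\gamma_i)))$ make up $R^{\widehat G}$ and act by $S_{I,f,(\gamma_i)}$.*

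*Proof.* Let ${\rm Reg}$ be the left regular representation of $\widehat G_E$, and put $M=\widehat H_{\rm Reg}$, with one leg. Right translation makes $M$ an algebraic representation of $\widehat G$, with $M^{\widehat G}=\widehat H_{\mathbf 1}=\widehat H_\emptyset$.

Write $\underline P$ for the space $P$ with trivial action. The map $a\otimes w\mapsto(g\mapsto a(g)\,gw)$ is an isomorphism ${\rm Reg}\otimes\underline P\simeq{\rm Reg}\otimes P$. Together with (5.2), it gives
$$\widehat H_{({\rm Reg},V)}\simeq M\otimes\bigotimes_iV_i .$$
So $W^I$, acting on the legs in $I$, acts on the right side. It commutes with right translation on ${\rm Reg}$, which becomes the diagonal action of $\widehat G$.

For a single leg $P$, we obtain operators $\rho_P(\gamma)\in{\rm End}(M)\otimes{\rm End}(P)$, natural in $P$. For general $V$, the $i$-th copy of $W$ acts by $\rho_{V_i}\otimes1$. To see this, fuse all the other legs with ${\rm Reg}$; the isomorphism above turns the result into a sum of copies of ${\rm Reg}$.

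Take two legs $P$ and $P'$. The two copies of $W$ commute, so the matrix entries of all the $\rho_P(\gamma)$ generate a commutative subalgebra $R\subset{\rm End}(M)$. Fusing the two legs gives $\rho_{P\otimes P'}(\gamma)=\rho_P(\gamma)\otimes_R\rho_{P'}(\gamma)$. By Tannaka duality, the $\rho_P$ come from a homomorphism $\rho:W\to\widehat G(R)$.

Conjugation by $g\in\widehat G(E)$ in ${\rm End}(M)$ transforms $\rho$ into $g^{-1}\rho g$. Thus $R$ is the union of the images of the equivariant maps $E[\widehat G^m]\to R$ given by evaluation at $(\rho(\gamma_1),\dots,\rho(\gamma_m))$. Taking invariants is exact, so $R^{\widehat G}$ consists of the values of conjugation-invariant functions $f'$. Each of these is a value, at $\gamma_0=1$, of the bi-invariant function $f'(g_0^{-1}g_1,\dots,g_0^{-1}g_m)$.

Finally, carry out Definition 6.1 in the presence of the extra leg ${\rm Reg}$. The result is the endomorphism $\xi\circ\bigotimes_i\rho_{V_i}(\gamma_i)\circ x=f((\rho(\gamma_i)))$ of $M$. By functoriality for $\mathbf 1\to{\rm Reg}$, it restricts to $S_{I,f,(\gamma_i)}$ on $M^{\widehat G}$. ∎

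We next use two classical results. By Harder's theorem ([Ha], [BJ, 5.2]), all functions on $Y/K_N\Xi$ with vanishing constant terms are supported in one finite set. By Jacquet's theorem [BZ, 2.3], the Jacquet modules of an admissible representation are admissible.

**Proposition 6.3.** *Every $G(\mathbb A)$-equivariant endomorphism $S$ of $\widehat H_\emptyset$ preserves each $\mathcal C_N$.*

*Proof.* The representation $\bigcup_N\mathcal C_N$ is admissible, hence so is its image $\Pi$ under $S$. Let $\mathbf P=\mathbf M\mathbf U$ be a proper parabolic subgroup, and put $c(h)=\int_{\mathbf U(F)\backslash\mathbf U(\mathbb A)}h(u)\,du$. By Harder's theorem, it suffices to show that $c$ vanishes on $\Pi$.

Choose an $F$-rational central cocharacter $\lambda$ of $\mathbf M$ with positive weights on ${\rm Lie}\,\mathbf U$. Choose a place $w$ and $t\in F_w$ with $|t|>1$, and put $a=\lambda(t)$. For $h\in\Pi$, consider the sequence $c_j=c(a^jh)$, $j\in\mathbb Z$. It has three properties.

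- *Its shifts span a finite-dimensional space.* Apply Jacquet's theorem to the invariants of $\Pi$ under a compact open subgroup away from $w$ that fixes $h$. The form $c$ factors through the Jacquet module, and $a$ is central in $\mathbf M(F_w)$.
- *It is bounded.* The integral is an average over a pro-$p$ group, so $|c_j|\le\sup_u|h(ua^j)|$.
- *It tends to $0$ as $j\to+\infty$.* It is enough that $\mathbf U(\mathbb A)a^j$ leave every compact subset of $Y/\Xi$. Let $\omega$ be a rational generator of the line $\det{\rm Lie}\,\mathbf U$ in $\wedge^{\dim\mathbf U}{\rm Lie}\,G$. The adelic height of $(ua^j)^{-1}\omega=a^{-j}\omega$ tends to $0$. On the other hand, the heights of $g^{-1}\omega'$ are bounded away from $0$ for $\omega'$ nonzero and rational and $g$ in a compact set modulo $G(F)Z_G(\mathbb A)$.

On the span of the shifts, the shift operator is an isometry for the supremum norm. It therefore lies in a compact group, and some sequence of its powers, with exponents $j_s\to+\infty$, tends to the identity. Hence $c_0=\lim_sc_{j_s}=0$. ∎

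Fix $N$, and let $\mathcal B$ be the image of $R^{\widehat G}$ in ${\rm End}(\mathcal C_N)$.

**Proposition 6.4.** *The map $(\gamma_i)\mapsto S_{I,f,(\gamma_i)}\in\mathcal B$ extends uniquely to a continuous map on ${\rm Gal}(\overline F/F)^I$.*

*Proof.* Scale $f$ so that $V$, $x$ and $\xi$ are defined over $\mathcal O$. Excursion operators with such integral data preserve the lattice $L\subset\mathcal C_N$ of $\mathcal O$-valued forms. Fix $\theta\in W$ of degree $1$. For $\delta\in W_0^I$ and $m\in\mathbb Z^I$, let $\Psi(\delta,m)$ be the action of $S_{I,f,(\delta_i\theta^{m_i})}$ on the finite module $L/\varpi^n$. For fixed $m$ it is locally constant in $\delta$, because stabilizers in $W_0^I$ are open.

Apply Cayley–Hamilton to the matrix $\rho_{V_i}(\theta)$ over $R$. The coefficients $\pm\chi_{\wedge^jV_i}(\rho(\theta))$ of its characteristic polynomial act as integral excursion operators, and so does the inverse of its determinant. Thus $\Psi$ satisfies a monic linear recurrence in $m_i$, over a finite commutative ring, with invertible constant term. The recurrence is independent of the other variables, and its companion matrix has finite order. So $\Psi$ is periodic in $m$, uniformly in $\delta$.

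Since ${\rm Gal}(\overline F/F)=W_0\rtimes\widehat{\mathbb Z}$, the function $\Psi$ extends to a locally constant function on ${\rm Gal}(\overline F/F)^I$. Now let $n\to\infty$. The limit takes values in $\mathcal B$ and is unique, because $W$ is dense. ∎

Write $s_P(\gamma)\in\mathcal B$ for the excursion operator attached to $\chi_P(g_1g_2^{-1})$ and $(\gamma,1)$. For $\gamma\in W$ it is the image of $\chi_P(\rho(\gamma))$, so $s_P$ is a class function.

**Proposition 6.5.** *Let $v\notin N$. Then $s_P(\gamma\iota)=s_P(\gamma)$ for every $\iota$ in an inertia group at $v$, and $s_P({\rm Frob}_v)=T(h_{P,v})$.*

*Proof.* We may take $\gamma\in W$, and enlarge $N$ away from $v$ to make it nonempty. Up to a scalar, each element of $\mathcal C_N$ is the sum of the $\Xi$-translates of some $h\in C_c(Y/K_N,\mathcal O)$. Modulo $\varpi^n$, the class in $H_{N,(P,P^*)}$ created from $h$ comes from the stalk at $(v,v)$, by Lemma 5.3. The same lemma shows that $(\iota,1)$ fixes this class and that $({\rm Frob}_v,1)$ acts on it through $F_P^{\deg v}$. Now apply Proposition 3.1 and let $n\to\infty$. ∎

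## 7. Decomposition by Langlands parameters

Consider simultaneous conjugation on $\widehat G^m$, over an algebraically closed field of characteristic $0$. Each fibre of $\widehat G^m\to\widehat G^m/\!/\widehat G$ contains exactly one closed orbit. By the Hilbert–Mumford theorem, every point of the fibre has a limit in that orbit under some cocharacter. By Richardson's theorem, the orbit of a tuple is closed if and only if the tuple generates a subgroup with reductive Zariski closure. For these facts see [Ri, §1.3, Theorems 2.1 and 3.6].

Fix a faithful representation $P$ of $\widehat G_E$. A subgroup has reductive closure if and only if it acts semisimply on $P$. A homomorphism is *semisimple* if its image has this property.

**Proposition 7.1.** *For each character $\nu:\mathcal B\to\overline{\mathbb Q}_\ell$ there is a semisimple $\sigma$ satisfying (0.1), unique up to conjugacy. It is continuous, defined over a finite extension of $E$, and unramified outside $N$.*

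*Proof.* By the Reynolds operator, the kernel of $\nu$ on $R^{\widehat G}\otimes_E\overline{\mathbb Q}_\ell$ generates a proper ideal of $R\otimes_E\overline{\mathbb Q}_\ell$. So $\nu$ extends to a map $R\to K$, for some algebraically closed field $K\supset\overline{\mathbb Q}_\ell$. Then $\rho$ gives a homomorphism $\sigma_0:W\to\widehat G(K)$ satisfying (0.1).

Choose $\gamma_1,\dots,\gamma_m\in W$ whose images span the same subspace of ${\rm End}(P_K)$ as $\sigma_0(W)$. Choose a cocharacter $\lambda$ under which the tuple $(\sigma_0(\gamma_j))_j$ has a limit with closed orbit. By linearity,
$$\sigma(\gamma)=\lim_{t\to0}\lambda(t)\sigma_0(\gamma)\lambda(t)^{-1}$$
exists for all $\gamma\in W$. It defines a homomorphism to $\widehat G(K)$ that still satisfies (0.1). The elements $g_j=\sigma(\gamma_j)$ span the algebra $\mathfrak A$ generated by $\sigma(W)$.

The closed orbit of $(g_j)$ lies over a $\overline{\mathbb Q}_\ell$-point of the quotient, so it contains a $\overline{\mathbb Q}_\ell$-point. After conjugating, we may assume that all $g_j$ lie in $\widehat G(E')$, where $E'/E$ is finite and contains $\nu(\mathcal B)$.

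By Richardson's theorem, $\mathfrak A$ acts semisimply on $P_K$. Hence the trace form of $P$ is nondegenerate on $\mathfrak A$. Extract a basis of $\mathfrak A$ from the $g_j$, let the $g_j^\vee\in{\rm End}(P_{E'})$ be the dual basis, and put $g_j^\vee=0$ for the unused indices. Then
$$\sigma(\gamma)=\sum_j{\rm Tr}(\sigma(\gamma)g_j)\,g_j^\vee=\sum_j\nu\big(s_P(\gamma\gamma_j)\big)\,g_j^\vee .\tag{7.1}$$

By Proposition 6.4, the right side is a continuous function ${\rm Gal}(\overline F/F)\to{\rm End}(P_{E'})$. By density of $W$, it is a homomorphism to $\widehat G(E')$ satisfying (0.1). Its image spans $\mathfrak A$, so it is semisimple. If $\iota$ lies in an inertia group at $v\notin N$, Proposition 6.5 gives $s_P(\iota\gamma_j)=s_P(\gamma_j\iota)=s_P(\gamma_j)$. Hence $\sigma(\iota)=\sigma(1)=1$.

For uniqueness, let $\sigma$ and $\sigma'$ be semisimple solutions of (0.1). Choose Galois elements $\gamma_j$ with the spanning property for both. The two tuples of images have closed orbits and equal invariants, so after conjugating they coincide. Formula (7.1) then holds for both homomorphisms, and $\sigma=\sigma'$. ∎

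*Proof of Theorem 0.1.* Decompose $\mathcal C_N\otimes_E\overline{\mathbb Q}_\ell$ into generalized eigenspaces for $\mathcal B$, and label them by Proposition 7.1. Distinct characters receive distinct labels, by (0.1).

The algebra $\mathcal B$ comes from $G(\mathbb A)$-equivariant operators on $\widehat H_\emptyset$ that do not depend on $N$. So the summands are Hecke modules, and the decompositions are compatible as $N$ varies.

By Proposition 6.5, the only eigenvalue of $T(h_{P,v})$ on $\mathfrak H_\sigma$ is $\chi_P(\sigma({\rm Frob}_v))$. After identifying $\overline{\mathbb Q}_\ell$ with $\mathbb C$, the spherical Hecke algebra at $v$ is commutative and stable under adjoints for the $L^2$ product. So $T(h_{P,v})$ is diagonalizable, and it acts on $\mathfrak H_\sigma$ by that scalar. ∎

## 8. Groups that are not necessarily split

Let $G$ be any connected reductive group over $F$. Choose a smooth affine model over $X$ with connected fibres, and let $X^\circ$ be the open set where it is reductive. Write ${}^LG=\widehat G\rtimes\Gamma$, where $\Gamma$ is the finite quotient through which the Galois group acts on the based root datum. Let $\widetilde X^\circ\to X^\circ$ be the corresponding étale cover. Define $\mathcal C_N$ using
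$$Y=\varprojlim_N{\rm Bun}_{G,N}(\mathbb F_q)=\coprod_{\alpha\in\ker^1(F,G)}G_\alpha(F)\backslash G_\alpha(\mathbb A).$$
This is a finite union over inner forms with $G_\alpha(\mathbb A)=G(\mathbb A)$.

**Theorem 8.1** (V. Lafforgue). *Theorem 0.1 holds with the following changes. The functions $f$ are on $\widehat G\backslash({}^LG)^I/\widehat G$. The parameters take values in ${}^LG(\overline{\mathbb Q}_\ell)$, lift the projection to $\Gamma$, and are taken up to $\widehat G(\overline{\mathbb Q}_\ell)$-conjugacy. They are unramified at each $v\in X^\circ\smallsetminus N$, and the Satake compatibility there holds for every representation of the local $L$-group ${}^LG_v$.*

*Proof.* The algebraicity of the stacks of shtukas is proved in [AH, §3]. We use geometric Satake in its Galois-equivariant form, which follows from Theorem 1.1 by étale descent. The Galois action on the dual group is identified in [Zh, Appendix]; since $\widehat G$ is flat over $\mathcal O$, it is enough to know it over $E$.

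The equivariant form reads as follows. Theorem 1.1 holds for representations of $\widehat G$, with legs in $\widetilde X^\circ$. An extension of $V_i$ to ${}^LG$ descends the $i$-th leg to $X^\circ$, and an extension to ${}^LG_v$ descends it to $v$. Properties (a)–(d) are preserved. A representation of $\Gamma$ gives the corresponding local system, placed on the locus of isomorphisms.

Sections 1, 2, 4 and 5 now apply unchanged to representations of ${}^LG$, with $U=(X^\circ\smallsetminus N)_k$. The point $\bar\eta$ lifts to $\widetilde X^\circ$, and so does the scheme ${\rm Spec}\,\mathfrak o$ of Lemma 5.3. Thus $H_{N,V}$ and the map of Lemma 5.3 are functorial for $\widehat G$-maps. Every representation of $\widehat G$ is a summand of one that extends to ${}^LG$, so (5.2) holds for all families of $\widehat G$-representations. The $i$-th copy of $W$ acts whenever $V_i$ is a representation of ${}^LG$.

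Definition 6.1 therefore makes sense for representations $V_i$ of ${}^LG$ and $\widehat G$-maps $x$, $\xi$. In Proposition 6.2 we keep the regular representation of $\widehat G$, on whose leg $W$ never acts, and let $P$ run over representations of ${}^LG$. This gives $\rho:W\to{}^LG(R)$. Taking for $P$ a representation of $\Gamma$ shows that $\rho$ lifts $W\to\Gamma$.

The proof of Proposition 6.3 applies on each component of $Y$. Propositions 6.4 and 6.5 are unchanged. In §7, take $P$ faithful for ${}^LG$ and keep conjugation by $\widehat G$. Richardson's theorem allows disconnected reductive groups. Moreover, a $\widehat G$-orbit in $({}^LG)^m$ is closed exactly when the ${}^LG$-orbit is, since the latter is a finite union of $\widehat G$-orbits of the same dimension.

Finally, let $Q$ be a representation of ${}^LG_v$. Write it as the image of an ${}^LG_v$-equivariant projector $a$ in a representation $P$ of ${}^LG$. Consider the excursion operator attached to ${\rm Tr}_P(g_1ag_2^{-1})$ and $({\rm Frob}_v,1)$. Its eigenvalue on $\mathfrak H_\sigma$ is $\chi_Q(\sigma({\rm Frob}_v))$. By Lemma 5.3, as in Proposition 6.5, it is induced by $S_{Q,v,\deg v}$. Section 3 uses only legs above $v$, so it applies to $Q$ and identifies this operator with $T(h_{Q,v})$. The proof ends as in §7. ∎
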